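\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\gl}{\mathrm{GL}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Temp}{\operatorname{Temp}}
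\newcommand{\reg}{\mathrm{reg}}

\title{\bf On the Fourier transforms of weighted orbital integrals and the Rankin--Selberg integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arthur proved that the Fourier transforms of the invariant weighted orbital integrals on a reductive $p$-adic group are given by smooth functions. We study the problem of computing these functions for $\gl_n$, with $n$ arbitrary.

We deform the tempered characters by means of the Rankin--Selberg integrals, and we express the Fourier transforms through the leading Taylor coefficients of the cumulants of the deformed characters. We then prove two recursions for the deformed characters. The first one gives the whole Fourier transform for the split torus, in terms of gamma factors. The second one gives, for every Levi subgroup, the contribution of the principal series as an integral of resultants.
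\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a $p$-adic field, $\co$ its ring of integers and $q$ the cardinality of its residue field. Let $\psi$ be an additive character of $F$ with conductor $\co$. Let $G=G_n=\gl_n(F)$ and $K=\gl_n(\co)$. Let $A$ be the diagonal torus, and let $\cl$ be the set of Levi subgroups containing $A$. For $L\in\cl$ we write $r(L)$ for the number of blocks of $L$.

Let $M\in\cl$, and let $x\in M$ be elliptic in $M$ and regular semisimple in $G$. The \emph{invariant weighted orbital integrals} $I_M(x,f)$ are the local terms on the geometric side of the invariant trace formula. For $M=G$ they are the ordinary orbital integrals. They depend only on the traces $f_L(\tau)=\tr \Ind_L^G(\tau,f)$, and Arthur \cite{A7} has shown that
\begin{equation}\label{fourier}
I_M(x,f)=\sum_{L\in\cl}(-1)^{r(M)+r(L)}\,\nu_L\int_{T_{\rm disc}(L)} i(\tau)\,\Theta_L(\tau^\vee,x)\,f_L(\tau)\,d\tau
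\end{equation}
for certain smooth functions $\Theta_L$. The remaining ingredients of (\ref{fourier}) are elementary and are recalled below. The functions $\Theta_L$ make up the \emph{Fourier transform} of $I_M(x,\cdot)$.

The problem of computing the Fourier transform goes back to Arthur, see \cite{A4} and the survey \cite{H2}. For real groups one has differential equations. The problem was solved for $\mathrm{SL}_2(\mathbf R)$ by Arthur, Herb and Sally \cite{AHS}, and by Hoffmann in real rank one and for some groups of rank two \cite{H1,H2}. Partial results in higher rank are in \cite{H3}. For $p$-adic groups there are no differential equations. The terms with $L=G$ are characters \cite{A2,A6}, and Sally and Shalika \cite{SS} treated the ordinary orbital integrals of $\mathrm{SL}_2$. We know of no published formula for the terms with $L\ne G$ in arbitrary rank, even when $M=G$. Such formulas are of use in the program beyond endoscopy, see \cite{Ch} for the case of $\gl_2$.

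Our answer involves a deformation of the characters. For a row vector $\xi\in F^n$ and $y\in G$, let
$$
\Delta(\xi,y)=|\det(\xi;\xi y;\dots;\xi y^{n-1})|\cdot|\det y|^{-(n-1)/2}.
$$
Let $\pi$ be an irreducible tempered representation of $G$, and let $W$ run through an orthonormal basis of its Whittaker model. We will see that there is a unique locally constant class function $j_\pi(\cdot,s)$ on the regular semisimple set $G^{\reg}$ such that
\begin{multline}\label{def j}
\sum_W\int_{N\backslash G}(\pi(f)W)(g)\overline{W(g)}\,\Phi(e_ng)|\det g|^{1-s}dg\\
=\int_G\int_{F^n} f(y)\Phi(\xi)\,j_\pi(y,s)\,\Delta(\xi,y)^{-s}d\xi\,dy
\end{multline}
for $f\in C_c^\infty(G^{\reg})$, $\Phi\in C_c^\infty(F^n)$ and $\Re s<1$. It is rational in $q^{-s}$, and $j_\pi(\cdot,0)$ is the character of $\pi$. Let $\rho_\pi(s)$ be the quotient of $\gamma(s,\pi\times\pi^\vee,\psi)$ by its leading Taylor term at $s=0$, so that $\rho_\pi(0)=1$. Let $D$ be the Weyl discriminant, and put
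$$
\mathbf j(\pi,y;s)=\rho_\pi(s)^{-1/2}\,|D(y)|^{(1-s)/2}\,j_\pi(y,s).
$$

Write $x=(x_1,\dots,x_t)$ according to the blocks of $M$. Let $\tau=\tau_1\otimes\dots\otimes\tau_r$ be a discrete series representation of $L$. For $S\subset\{1,\dots,r\}$, let $\pi_S$ be the representation induced from $\bigotimes_{i\in S}\tau_i$. For $C\subset\{1,\dots,t\}$, let $x_C=\diag(x_a)_{a\in C}$. We say that $\tau$ is \emph{in general position} if, for $S\neq S'$, two representations $\pi_S,\pi_{S'}$ of the same group never have the same central character. This is a dense open condition.

\begin{introthm}[Theorem \ref{cumulant}]\label{main 1}
For all $M,L\in\cl$ and $\tau$ in general position, we have
\begin{equation}\label{main formula}
\Theta_L(\tau,x)=\lim_{s\to0}\,(-s)^{1-r}\sum_{k\ge1}\frac{(-1)^{k-1}}{k}
\sum_{\substack{(S_1,\dots,S_k)\\(C_1,\dots,C_k)}}\ \prod_{l=1}^k\mathbf j(\pi_{S_l},x_{C_l};s).
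\end{equation}
The inner sum is over the pairs of ordered partitions of $\{1,\dots,r\}$ and $\{1,\dots,t\}$ into $k$ nonempty sets such that, for each $l$, $\pi_{S_l}$ and $x_{C_l}$ belong to the same general linear group.
\end{introthm}

The values of $\Theta_L$ at the other points of $T_{\rm disc}(L)$ follow by continuity and by the descent formula (\ref{descent}). It remains to compute $j_\pi$. On the split torus this can be done with gamma factors. Let $\mu$ be the Plancherel measure on the tempered dual $\Temp(G_k)$, and let $\omega_\sigma$ be the central character of $\sigma$.

\begin{introthm}[Theorem \ref{mellin}]\label{main 2}
Let $\pi_n\in\Temp(G_n)$ and $0<s<1$. For regular $x=\diag(x_1,\dots,x_n)\in A$, we have
$$
j_{\pi_n}(x,s)=\int\prod_{k=1}^{n-1}\frac{\big|\gamma(\frac{1+s}2,\pi_{k+1}\times\pi_k^\vee,\psi)\big|^2}{|\gamma(s,\pi_k\times\pi_k^\vee,\psi)|}\ \prod_{k=1}^n\frac{\omega_{\pi_k}(x_k)}{\omega_{\pi_{k-1}}(x_k)}\ d\mu(\pi_1)\cdots d\mu(\pi_{n-1}).
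$$
Here $\omega_{\pi_0}=1$, and the integrals over $\Temp(G_1),\dots,\Temp(G_{n-1})$ are taken in this order, as distributions in $x$.
\end{introthm}

Theorems \ref{main 1} and \ref{main 2} give all the terms of (\ref{fourier}) for $M=A$, for every $n$ and in every residue characteristic.

For the principal series, $j_\pi$ can be computed on all the maximal tori. Let $p_k$ be a separable monic polynomial of degree $k$, and put $d_k=(-1)^kp_k(0)$. Write $F[T]/(p_k)$ as a product of fields $E$, with discriminants $\mathfrak d_E$ over $F$ and local zeta functions $\zeta_E$. Put
$$
c(p_k,s)=\Big|\frac{\disc p_k}{d_k^{k-1}}\Big|^{\frac12-s}\prod_E|\mathfrak d_E|^{s-\frac12}\frac{\zeta_E(1-s)}{\zeta_E(s)},
\qquad
\varrho(p_{k+1},p_k)=\frac{|\mathrm{res}(p_{k+1},p_k)|}{|d_{k+1}|^{\frac k2}|d_k|^{\frac{k+1}2}},
$$
where $\mathrm{res}$ is the resultant. Let $dp_k$ be the product measure on the coefficients.

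\begin{introthm}[Theorem \ref{euler}]\label{main 3}
Let $\pi$ be induced from the unitary characters $\chi_1,\dots,\chi_n$ of $F^\times$. Let $p_n$ be the characteristic polynomial of $x\in G^{\reg}$, and put $d_0=1$. For small $s>0$, we have the absolutely convergent integral
\begin{equation}\label{euler formula}
j_\pi(x,s)=\int\prod_{k=1}^n\chi_k\Big(\frac{d_k}{d_{k-1}}\Big)\prod_{k=1}^{n-1}\varrho(p_{k+1},p_k)^{s-1}\,c(p_k,s)\,\frac{dp_k}{|d_k|^{(k+1)/2}}.
\end{equation}
\end{introthm}

Theorems \ref{main 1} and \ref{main 3} give the term $L=A$ of (\ref{fourier}) for every $M$. If $f$ is bi-invariant under $K$, they give the whole expansion.

We sketch the proof of theorem \ref{main 1}. The function $\Theta_L(\tau,x)$ is the value at $x$ of a weighted character, hence the trace of an operator built from derivatives of intertwining operators. We do not compute this operator. We view the Rankin--Selberg integrals of all the $\pi_S$ as a single element of an algebra, whose product is parabolic induction. This element factors into a polar part and a holomorphic part at $s=0$, and the residue of the polar part is Arthur's operator up to sign. Taking the trace at $x$ is a homomorphism to a commutative algebra, where the polar part can be extracted with a logarithm.

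Several of the ideas come from elsewhere. The use of Rankin--Selberg integrals to regularize a trace is due to Jacquet and Zagier \cite{JZ}. The factorization is of the kind used by Connes and Kreimer in renormalization \cite{CK}. The functions $j_\pi$ are $p$-adic analogues of the Jack functions, viewed as vector-valued characters as in \cite{EFK}. Formula (\ref{euler formula}) is the analogue of an integral of Okounkov and Olshanski \cite{OO}, for which Neretin has suggested a complex version \cite{N}. Integrals of resultants, weighted by gamma factors of \'etale algebras, were introduced over local fields by Fu and Zhu \cite{FZ}.

\subsection*{Notations and conventions}

\paragraph*{The groups}
We use Arthur's notations $\cl(L)$ and $\cp(L)$ for the Levi subgroups containing $L$ and the parabolic subgroups with Levi factor $L$. The opposite of $Q$ is $\bar Q$. Let $\Omega^L$ be the group of permutation matrices in $L$, and let $\nu_L=|\Omega^L|/|\Omega^G|$. The group $N=N_n$ of upper unipotent matrices carries the character $\psi(\sum u_{i,i+1})$. We put $e_n=(0,\dots,0,1)$, and we embed $G_{n-1}$ in $G_n$ by $h\mapsto\diag(h,1)$.

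\paragraph*{The measures}
On $F$ we take the self-dual measure, and on $G_n$ the measure $|\det g|^{-n}\prod dg_{ij}$. Averages over compact groups have total mass $1$. We identify $\mathfrak a_L$ with $\mathbf R^{r(L)}$, the map $H_L$ being given by $\log|\det|$ on each block, and we give it the Lebesgue measure. Then the coroot lattice has covolume $1$ in $\mathfrak a_L^G$. On an elliptic maximal torus $T$ of $M$ we take the measure for which the volume of the maximal compact subgroup is the covolume of $H_M(T)$ in $\mathfrak a_M$.

\paragraph*{$(G,L)$-families}
An element $Q\in\cp(L)$ is an ordering $(w_1,\dots,w_r)$ of the blocks of $L$, where $i$ precedes $j$ if the $(i,j)$ block lies in the unipotent radical of $Q$. For $\lambda\in\mathbf C^r$, let $\theta_Q(\lambda)=\prod_{k<r}(\lambda_{w_k}-\lambda_{w_{k+1}})$. Holomorphic germs $c_Q(\lambda)$ at $0$ form a \emph{$(G,L)$-family} if $c_Q=c_{Q'}$ on $\{\lambda_i=\lambda_j\}$ whenever $Q'$ is obtained from $Q$ by exchanging two neighbours $i,j$. In this case $\sum_Qc_Q/\theta_Q$ is holomorphic \cite[\S6]{A1}. Its value $c_L$ at $0$ is called the \emph{volume} of the family.

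\paragraph*{The representations}
We write $\tau_\lambda=\bigotimes\tau_i|\det|^{\lambda_i}$. The normalized induced representation $I_Q(\tau_\lambda)$ is realized on functions on $K$, and $J_{Q|P}$ is the unnormalized intertwining operator. The set $T_{\rm disc}(L)$ consists of the representations $\tau=\bigotimes\tau_i$ such that each $\tau_i$ is induced from $m_i$ copies of one discrete series representation. For such $\tau$ we have $i(\tau)=\prod(-1)^{m_i-1}m_i^{-2}$. The measure $d\tau$ is locally $\prod|d\lambda_i|/2\pi$.

\section{The weighted orbital integrals and the weighted characters}

In this section we recall Arthur's definitions, and we identify the functions $\Theta_L$ in (\ref{fourier}).

\subsection{Traces at regular elements}

Let $\pi$ be a representation of finite length, and let $K_0\subset K$ be an open subgroup. By a theorem of Harish-Chandra \cite{HC}, the operator $\int_{K_0}\pi(kyk^{-1})dk$ has finite rank and is locally constant in $y\in G^{\reg}$. His proof uses only a compact open subgroup whose fixed vectors generate $\pi$, so it is uniform in $\lambda$ when $\pi=I_P(\tau_\lambda)$. Hence if an operator $X$ commutes with $K_0$, the distribution $\tr(X\pi(f))$ is a locally constant function on $G^{\reg}$. If $X$ commutes with $K$, we put
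$$
\ch(X,y)=|D(y)|^{1/2}\tr\Big(X\int_K\pi(kyk^{-1})dk\Big).
$$

Let $Q\in\cp(L')$, and let $X$ be an operator on a representation $\pi'$ of $L'$ which commutes with $K\cap L'$. Let $\Ind X$ be the operator on $I_Q(\pi')$ which applies $X$ to the values of a function on $K$.

\begin{lem}\label{induction}
If $x\in G^{\reg}$ is elliptic in $M$, then
$$
\ch(\Ind X,x)=\sum_{w\in\Omega^{L'}\backslash\Omega^G,\ wMw^{-1}\subset L'}\ch(X,wxw^{-1}).
$$
\end{lem}

\begin{proof}
We have $\tr(\Ind X\cdot I_Q(\pi',f))=\tr(X\pi'(f_Q))$, where $f_Q$ is the constant term of the average of $f$ under conjugation by $K$. The change of variables which computes induced characters \cite{vD} needs only the invariance of $\ch(X,\cdot)$ under $K\cap L'$. It shows that $\ch(\Ind X,y)$ is the sum of the values of $\ch(X,\cdot)$ at the Levi components of $kyk^{-1}$, where $k\in(K\cap Q)\backslash K$ satisfies $kyk^{-1}\in Q$. The subspaces stable under $x$ are sums of blocks of $M$. So for $y=x$ these cosets are represented by the permutation matrices in the statement.
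\end{proof}

\subsection{Arthur's expansion}

Let $f$ be a Schwartz function on $G$. Let $v_M(g)$ be the volume of the convex hull of the points $-H_P(g)$, $P\in\cp(M)$. The weighted orbital integral is
$$
J_M(x,f)=|D(x)|^{1/2}\int_{G_x\backslash G}f(g^{-1}xg)v_M(g)\,dg .
$$
For the weighted characters we take the canonical normalization of \cite{A8}. Let $\tau$ be a tempered representation of $L$, and fix $P\in\cp(L)$. With $\mu_{Q|P}=(J_{P|Q}J_{Q|P})^{-1}$, put
$$
\mathcal J_Q(\lambda,\tau)=J_{Q|P}(\tau)^{-1}J_{Q|P}(\tau_\lambda),\qquad
\cm_Q(\lambda,\tau)=\frac{\mu_{Q|P}(\tau_{\lambda/2})}{\mu_{Q|P}(\tau)}\,\mathcal J_Q(\lambda,\tau).
$$
These $(G,L)$-families are defined away from the singularities of the intertwining operators. The volume $\cm_L(\tau)$ extends analytically to all tempered $\tau$, and it commutes with $K$. Put $\phi_L(f)(\tau)=\tr(\cm_L(\tau)I_P(\tau,f))$. The invariant distributions $I_M=I_M^G$ are defined inductively by
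\begin{equation}\label{def I}
J_M(x,f)=\sum_{L'\in\cl(M)}\hat I_M^{L'}(x,\phi_{L'}(f)).
\end{equation}
We define
$$
\Theta_L(\tau,x)=\ch(\cm_L(\tau),x).
$$
By the uniformity noted above, this function is continuous in $\tau$. The next proposition is the expansion and the reciprocity law of \cite[\S4]{A7}. We include its short derivation in order to fix the normalizations.

\begin{prop}[Arthur]
The expansion \textup{(\ref{fourier})} holds with this function $\Theta_L$.
\end{prop}

\begin{proof}
The local trace formula (\cite{A5}, \cite[\S4]{A6}, and \cite[\S5]{A7} for Schwartz functions) states that
$$
\sum_{M'}(-1)^{r(M')}\nu_{M'}\int_{\Gamma_{\rm ell}(M')}J_{M'}(y,g\times f)\,dy
=\sum_L(-1)^{r(L)}\nu_L\int_{T_{\rm disc}(L)}i(\tau)J_L(\tau,g\times f)\,d\tau .
$$
On the left, $y$ runs through the elliptic conjugacy classes of $M'$. The term $J_{M'}(y,g\times f)$ is $|D(y)|$ times the integral of $g(h_1^{-1}yh_1)f(h_2^{-1}yh_2)$ over $(G_y\backslash G)^2$, weighted by the volume of the convex hull of the points $H_{\bar P}(h_1)-H_P(h_2)$. On the right, $J_L(\tau,g\times f)$ is the volume of the product of the families
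$$
c_Q(\lambda)=\tr\big(\mathcal J_{\bar Q}(-\lambda,\tau^\vee)I_P(\tau^\vee,g)\big),\qquad
d_Q(\lambda)=\tr\big(\mathcal J_Q(\lambda,\tau)I_P(\tau,f)\big).
$$
Since $\mu_{\bar Q|P}\mu_{Q|P}$ is independent of $Q$, we may and do replace $\mathcal J$ by $\cm$ in both families.

Let $U$ be a small compact open neighbourhood of $x$ in $G_x$. Let $g$ be the multiple of the characteristic function of $\{k^{-1}yk:k\in K,\,y\in U\}$ with $\int_UJ_G(y,g)dy=1$. If $y\in U$ and $g(h_1^{-1}yh_1)\ne0$, then $h_1\in G_xK$, and the weight reduces to $v_M(h_2)$. So the left hand side is $(-1)^{r(M)}J_M(x,f)$.

Let $Q'$ be a parabolic subgroup with Levi factor $L'\supset L$. By lemma \ref{induction}, the volume of the $Q'$-facet of $(c_Q)$ is
$$
c_L^{L'}=\sum_{w\in\Omega^{L'}\backslash\Omega^G,\ wMw^{-1}\subset L'}\Theta_L^{L'}(\tau^\vee,wxw^{-1}).
$$
It depends only on $L'$. Arthur's product formula \cite[\S6]{A1} therefore gives
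$$
J_L(\tau,g\times f)=\sum_{L'\in\cl(L)}c_L^{L'}d_{L'},\qquad d_{L'}=\phi_{L'}(f)(\Ind_L^{L'}\tau).
$$
Conjugate each term by $w^{-1}$. Each $L'\in\cl(M)$ then occurs $\nu_{L'}^{-1}$ times. We obtain (\ref{def I}), with $\hat I_M^{L'}$ replaced by the right hand side of (\ref{fourier}) for the group $L'$. The assertion follows by induction.
\end{proof}

Any $\tau\in T_{\rm disc}(L)$ is induced from a discrete series representation $\sigma$ of some $L_0\subset L$. The descent formula \cite[\S7]{A3} and lemma \ref{induction} give
\begin{equation}\label{descent}
\Theta_L(\tau,x)=\sum_{L'\in\cl(L_0)}d_{L_0}^G(L,L')\sum_{w\in\Omega^{L'}\backslash\Omega^G,\ wMw^{-1}\subset L'}\Theta_{L_0}^{L'}(\sigma,wxw^{-1}).
\end{equation}
With our measures, $d_{L_0}^G(L,L')$ is $1$ if $\mathfrak a_{L_0}^G=\mathfrak a_{L_0}^L\oplus\mathfrak a_{L_0}^{L'}$, and is $0$ otherwise. The function $\Theta_{L_0}^{L'}$ is a product over the blocks of $L'$. Hence it is enough to compute $\Theta_L(\tau,x)$ for discrete series $\tau$ in general position.

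\section{A deformation of the characters}

Let $\pi\in\Temp(G)$, and let $\cw(\pi)$ be its Whittaker model with respect to $\psi$. For $W,W'\in\cw(\pi)$, put
\begin{align*}
\Psi(s,W,W',\Phi)&=\int_{N\backslash G}W(g)\overline{W'(g)}\,\Phi(e_ng)|\det g|^sdg&&(\Re s>0),\\
b_s(W,W')&=\int_{N_{n-1}\backslash G_{n-1}}W(h)\overline{W'(h)}\,|\det h|^{-s}dh&&(\Re s<1).
\end{align*}
The integrals converge absolutely in the indicated ranges. The form $b_0$ is a $G$-invariant inner product \cite{B}. Unless stated otherwise, $\sum_W$ is a sum over an orthonormal basis for $b_0$. Choose $g_\xi\in G$ with $e_ng_\xi=\xi$. Then
\begin{equation}\label{unfold}
\Psi(1-s,W,W',\Phi)=\int_{F^n}\Phi(\xi)\,b_s\big(\pi(g_\xi)W,\pi(g_\xi)W'\big)|\det g_\xi|^{-s}d\xi .
\end{equation}

\begin{prop}\label{exist j}
There is a unique locally constant class function $j_\pi(\cdot,s)$ on $G^{\reg}$ satisfying \textup{(\ref{def j})}. It is rational in $q^{-s}$ and holomorphic for $\Re s<1$, and $j_\pi(\cdot,0)$ is the character of $\pi$.
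\end{prop}

\begin{proof}
The left hand side of (\ref{def j}) is $\tr(X\pi(f))$, for an operator $X$ which commutes with the stabilizer of $\Phi$ in $K$. So it is given by a locally constant function $\ell(y,\Phi)$ of $y$, and each value of this function is a finite sum of Rankin--Selberg integrals. A change of variables gives
$$
\ell(gyg^{-1},\Phi)=|\det g|^{s-1}\ell\big(y,\Phi(\,\cdot\,g^{-1})\big).
$$
The function $\int\Phi(\xi)\Delta(\xi,y)^{-s}d\xi$ satisfies the same rule.

Fix $y$, and identify $F^n$ with the \'etale algebra $E=F[y]$. Both expressions are then eigendistributions of $E^\times$ on $E$, for the same character. The second one is a nonzero multiple of $|N_{E/F}\,\xi|^{-s}d\xi$. By the uniqueness theorem in Tate's local theory they are proportional, and $j_\pi(y,s)$ is their ratio. Its regularity in $y$ and $s$ is seen by taking $\Phi$ supported near a cyclic vector. The value at $s=0$ follows from (\ref{unfold}).
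\end{proof}

Let $\widetilde W(g)=W(w_0\,{}^tg^{-1})$, with $w_0$ the antidiagonal permutation matrix. The map $W\mapsto\widetilde W$ sends $\cw(\pi)$ onto $\overline{\cw(\pi)}$, which is a Whittaker model of $\pi^\vee$. It multiplies $b_0$ by a positive constant. This constant is $1$, because the map is an involution and commutes with complex conjugation.

For a column vector $v$, let $\hat\Phi(v)=\int\Phi(\xi)\psi(\xi v)d\xi$ and $\Delta(y,v)=\Delta({}^tv,{}^ty)$. We use the same formula for the Fourier transform from columns to rows. The functional equation of \cite[Theorem 2.7]{JPS} reads
\begin{equation}\label{JPS}
\Psi\big(1-s,\widetilde W,\widetilde W',\hat\Phi({}^t\,\cdot\,)\big)=\Gamma_\pi(s)\,\Psi(s,W,W',\Phi),
\end{equation}
with $\Gamma_\pi(s)=\omega_\pi(-1)^{n-1}\gamma(s,\pi\times\pi^\vee,\psi)$. Taking $W=W'$ and $\Phi=\one_{\co^n}$, we see that $\Gamma_\pi(s)>0$ for $0<s<1$.

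\begin{prop}
Let $f\in C_c^\infty(G^{\reg})$ and $0<\Re s<1$. Then
\begin{equation}\label{FE}
\sum_W\Psi(s,\pi(f)W,W,\Phi)=\Gamma_\pi(s)^{-1}\iint f(y)\hat\Phi(v)\,j_\pi(y,s)\Delta(y,v)^{-s}dv\,dy .
\end{equation}
If ${}^te_n$ is cyclic for every $y$ in the support of $f$, then
\begin{equation}\label{point}
\sum_Wb_s\big(\widetilde{\pi(f)W},\widetilde W\big)=\int f(y)\,j_\pi(y,s)\Delta(y,{}^te_n)^{-s}dy .
\end{equation}
\end{prop}

\begin{proof}
Let $j^\vee$ be the function that proposition \ref{exist j} attaches to the model $\overline{\cw(\pi)}$. With $\check f(y)=f(y^{-1})$, we have
$$
\sum_W\pi(f)W\otimes\overline W=\sum_WW\otimes\pi^\vee(\check f)\overline W .
$$
Since $\Delta(\xi,y^{-1})=\Delta(\xi,y)$, it follows that $j^\vee(y^{-1},s)=j_\pi(y,s)$. As ${}^ty$ is conjugate to $y$, we also have $j^\vee({}^ty^{-1},s)=j_\pi(y,s)$.

Now apply (\ref{def j}) to the orthonormal basis $(\widetilde W)$ and to the function $f({}^ty^{-1})$. Together with (\ref{JPS}), this gives (\ref{FE}). If instead we concentrate the test function on $F^n$ near $e_n$ and use (\ref{unfold}), we get (\ref{point}).
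\end{proof}

\section{Weighted characters from a factorization}

Throughout this section $\tau=\tau_1\otimes\dots\otimes\tau_r$ is a discrete series representation in general position, with $\tau_i$ a representation of $G_{n_i}$. The parameter $\lambda\in\mathbf C^r$ is near $0$. For $S\subset\{1,\dots,r\}$, the representation $\pi_{S,\lambda}$ induced from $\bigotimes_{i\in S}\tau_i|\det|^{\lambda_i}$ is then irreducible and generic. We write $K$ for the standard maximal compact subgroup of any general linear group.

\subsection{An algebra of operators}

Let $(S_1,\dots,S_k)$ be an ordered partition of $S$. Let $Q$ be the block upper triangular parabolic subgroup with the corresponding block sizes, and let $U$ be its unipotent radical. The Jacquet integral
$$
\Jac_{\bar Q}(\varphi)(g)=\int_U\varphi(ug)(1)\,\psi^{-1}(u)\,du
$$
is holomorphic in $\lambda$ \cite{CS}. It is an isomorphism from $I_{\bar Q}(\bigotimes\cw(\pi_{S_l,\lambda}))$ to $\cw(\pi_{S,\lambda})$. Using the partition of $S$ into singletons in increasing order, we identify the $K$-module $\cw(\pi_{S,\lambda})$ with a space $V_S$ independent of $\lambda$. Put
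$$
c_{S_1,\dots,S_k}(\lambda)=J_{Q|\bar Q}\circ\Jac_{\bar Q}^{-1}:\ \cw(\pi_{S,\lambda})\longrightarrow I_Q\Big(\bigotimes_l\cw(\pi_{S_l,\lambda})\Big).
$$
These maps are holomorphic and invertible near $\lambda=0$, because the $\tau_i$ are pairwise non-isomorphic. They are transitive under refinement of the partition, by induction in stages. They do not change when the same number is added to all the $\lambda_i$.

Let $\rho_{ij}(z)$ be the quotient of $\gamma(z,\tau_i\times\tau_j^\vee,\psi)$ by its leading Taylor term at $0$. Then $\rho_{\pi_S}=\prod_{i,j\in S}\rho_{ij}$. For $i\ne j$, put $\beta_{ij}=(\rho_{ij}\rho_{ji})^{1/4}$, with $\beta_{ij}(0)=1$.

Let $\ca_S$ be the space of $K$-endomorphisms of $V_S$ whose matrix entries, on each isotypic component, are meromorphic germs in $(\lambda_i)_{i\in S}$. Let $\ca_\emptyset=\mathbf C$. For $X\in\ca_S$ and $Y\in\ca_T$ with $S\cap T=\emptyset$, put
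$$
X*Y=\prod_{i\in S,\,j\in T}\beta_{ij}(\lambda_j-\lambda_i)\cdot c_{S,T}(0)^{-1}\circ\Ind(X\otimes Y)\circ c_{S,T}(\lambda).
$$
Put $X*Y=0$ if $S\cap T\ne\emptyset$. By transitivity, $\ca=\bigoplus_S\ca_S$ is an associative algebra. Any element with component $1$ in $\ca_\emptyset$ is invertible. On the diagonal $\lambda=(s,\dots,s)$, the product is independent of $s$.

Let $1_i\in\ca_{\{i\}}$ be the identity operator. On $\{\lambda_i=\lambda_j\}$, both $1_i*1_j$ and $1_j*1_i$ are the identity. Hence the products
$$
E_w(\lambda)=1_{w_1}*\dots*1_{w_r},
$$
indexed by the orderings $w$ of $\{1,\dots,r\}$, form a $(G,L)$-family.

\begin{lem}\label{volume}
Under the isomorphism $\pi_{\{1,\dots,r\}}\cong I_P(\tau)$, the volume of the family $(E_w)$ is $\cm_L(\tau)$.
\end{lem}

\begin{proof}
Let $Q\in\cp(L)$ correspond to $w$. After conjugation by a permutation matrix, $c_{w_1,\dots,w_r}$ becomes a map $c_Q$ with values in $I_Q(\tau_\lambda)$. Call $(i,j)$ an \emph{inversion} of $Q$ if $i$ precedes $j$ in $P$ and follows $j$ in $Q$. All the products below are over the inversions, and $z$ stands for $\lambda_i-\lambda_j$. Shahidi's computation of the local coefficients \cite[Theorem 5.1]{Sh} gives, up to constants independent of $\lambda$,
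\begin{align*}
\Jac_{\bar Q}^{-1}\Jac_{\bar P}&=\prod\gamma(-z,\tau_j\times\tau_i^\vee,\psi)\cdot J_{\bar Q|\bar P},\\
\mu_{Q|P}(\tau_\lambda)&=\prod\gamma(z,\tau_i\times\tau_j^\vee,\psi)\,\gamma(-z,\tau_j\times\tau_i^\vee,\psi).
\end{align*}
Moreover $J_{Q|\bar Q}J_{\bar Q|\bar P}=J_{Q|P}J_{P|\bar Q}J_{\bar Q|\bar P}=J_{Q|P}J_{P|\bar P}$. So $c_Qc_P^{-1}$ is a constant multiple of $\prod\rho_{ji}(-z)\cdot J_{Q|P}$.

Up to a factor which is independent of $Q$ and equals $1$ at $\lambda=0$, we obtain
$$
E_w(\lambda)=\cm_Q(\lambda,\tau)\prod e_{ij}(z),\qquad
e_{ij}(z)=\frac{\beta_{ij}(z)}{\beta_{ij}(-z)}\cdot\frac{\rho_{ji}(-z)}{\rho_{ij}(z/2)\,\rho_{ji}(-z/2)} .
$$
The definition of $\beta_{ij}$ gives $e_{ij}'(0)=0$, so that $e_{ij}(z)=1+z^2h(z)$ with $h$ holomorphic.

Such a factor does not change the volume of any $(G,L)$-family $(a_Q)$. Indeed, let $\ell_Q=z$ if $(i,j)$ is an inversion of $Q$, and $\ell_Q=0$ otherwise. The factor replaces $a_Q$ by $a_Q+zh(z)\,\ell_Qa_Q$. Here $(\ell_Qa_Q)$ is a $(G,L)$-family, while $zh(z)$ is independent of $Q$ and vanishes at $0$.
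\end{proof}

\subsection{The residues of the Rankin--Selberg integrals}

Fix a nonempty set $S$. In this subsection $n=\sum_{i\in S}n_i$. For $W\in\cw(\pi_{S,\lambda})$ and $W'\in\cw(\pi_S)$, put
$$
B_S(\lambda;W,W')=\int_{N\backslash G}W(g)\overline{W'(g)}\,\one_{\co^n}(e_ng)\,dg .
$$
This is a sesquilinear form on $V_S$. It converges when $\Re\lambda_i>0$ for all $i\in S$.

\begin{lem}\label{residue}
The form $\prod_{i\in S}\lambda_i\cdot B_S(\lambda)$ extends holomorphically to a neighbourhood of $0$. For $S=\{i\}$, its value at $0$ is an invariant inner product $\langle\,,\rangle_i$. For $S=\{i\}\sqcup T$ with $T\neq\emptyset$, we have
$$
\Res_{\lambda_i=0}B_S(\lambda;W,W')=\kappa\int_K\big(\langle\,,\rangle_i\otimes B_T(\lambda)\big)\big((c_{i,T}(\lambda)W)(k),\,(c_{i,T}(0)W')(k)\big)\,dk,
$$
where $\kappa>0$ depends only on the measures.
\end{lem}

\begin{proof}
Write $\lambda+s$ for $(\lambda_i+s)_i$. The function
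$$
B_S(\lambda+s;W,W')\prod_{i,j\in S}L(\lambda_i+s,\tau_i\times\tau_j^\vee)^{-1}
$$
is a Laurent series in $q^{-s}$ whose coefficients are holomorphic in $\lambda$. For each $\lambda$ it is a Laurent polynomial \cite[Theorem 2.7 and \S9]{JPS}. By Baire's theorem, almost all the coefficients vanish identically. Now $L(z,\tau_i\times\tau_j^\vee)$ has a simple pole at $0$ if $i=j$, and is regular there otherwise. This proves the first assertion.

It is enough to compute the residue at points $\lambda$ with $\lambda_i=0$ and $\Re\lambda_j>0$ for $j\ne i$. There it equals $\Res_{s=0}B_S(\lambda+s)$. We use the Iwasawa decomposition, and we write a diagonal matrix as
$$
a=\prod_{l=1}^na_l(z_l),\qquad a_l(z)=\diag(zI_l,I_{n-l}).
$$
Let $\delta$ be the modulus character of the Borel subgroup. By \cite[\S6]{CS} and \cite[Theorem 3.1]{LM}, the function $\delta^{-1/2}(a)W(ak)$ is a finite sum of products of functions of the separate variables $z_l$. For $l<n$, these functions vanish for large $z_l$. For small $z_l$ they are finite functions, whose characters are the central exponents at $a_l(z)$ of the Jacquet module of type $(l,n-l)$. The dependence on $z_n$ is through the central character, and $z_n$ is restricted to $\co$. The same description applies to $W'$.

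By the geometric lemma, an exponent of $\pi_{S,\lambda}$ at $a_l(z)$ has absolute value $|z|^e$, where
$$
e=\sum_{j\in S}(l_j\Re\lambda_j+\epsilon_j),\qquad 0\le l_j\le n_j,\qquad\sum_jl_j=l .
$$
Here $\epsilon_j=0$ if $l_j\in\{0,n_j\}$, and $\epsilon_j>0$ otherwise by Casselman's criterion. Thus $e>0$, except for the single exponent $\omega_{\tau_i}$ at $l=n_i$. For $\pi_S$ we have $e\ge0$, and the unitary exponents are the central characters of the $\pi_{S'}$, $S'\subset S$. By general position, for $l=n_i$ the exponent $\omega_{\tau_i}$ arises only from $S'=\{i\}$.

Therefore the integrals over $z_l$ with $l\ne n_i$ converge near $s=0$. The integral over $z_{n_i}$ has a simple pole, and this pole comes only from the $\omega_{\tau_i}$-components of $W$ and $W'$. If $S=\{i\}$, the residue is a positive multiple of the integral of $W\overline{W'}$ over $N\backslash G$ modulo the center. This is an invariant inner product.

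Suppose that $T\neq\emptyset$, and let $Q$ be the standard parabolic subgroup of type $(n_i,n-n_i)$. We claim that, for small $z$, the $\omega_{\tau_i}$-component of $W(a_{n_i}(z)g)$ is
$$
\delta_Q^{1/2}(a_{n_i}(z))\,\omega_{\tau_i}(z)\,(c_{i,T}W)(g)(1).
$$
At $g=1$, both are given by Whittaker functionals on the irreducible summand $\tau_i\otimes\pi_{T,\lambda}$ of the Jacquet module. So they are proportional. To compare them, take $W=\Jac_{\bar Q}\varphi$ with $\varphi$ supported in $\bar QU$. For $a=a_{n_i}(z)$, we have
$$
W(a)=\delta_Q^{1/2}(a)\,\omega_{\tau_i}(z)\int_U\varphi(u)(1)\,\psi^{-1}(aua^{-1})\,du .
$$
For small $z$ the integral is $(J_{Q|\bar Q}\varphi)(1)(1)$. This proves the claim, and the same argument applies to $W'$.

Substitute these components in $B_S$. The integrals over $z_l$ for $l<n_i$ and for $l>n_i$, together with an average over the maximal compact subgroup of the Levi factor of $Q$, give $\langle\,,\rangle_i$ and $B_T(\lambda)$ respectively.
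\end{proof}

Let $\langle\,,\rangle_S$ be the value of $\prod\lambda_i\cdot B_S(\lambda)$ at $0$. By lemma \ref{residue}, it is the pull-back of $\kappa\int_K\langle\,,\rangle_i\otimes\langle\,,\rangle_T$ under $c_{i,T}(0)$. By induction it is an invariant inner product on $\pi_S$.

Fix an auxiliary holomorphic germ $\eta$ with $\eta(0)=1$. Define $Z_S\in\ca_S$ by
$$
\langle Z_S(\lambda)W,W'\rangle_S=B_S(\lambda;W,W')\prod_{j\in S}\Big(\eta(\lambda_j)\rho_{jj}(\lambda_j)^{1/2}\prod_{i\in S,\,i\ne j}\beta_{ij}(\lambda_j)\Big),
$$
and put $Z=1+\sum_{S\ne\emptyset}Z_S$. In terms of these operators the constant $\kappa$ cancels, and the factors $\beta_{ij}(\lambda_j)$ match those in the definition of $*$. So lemma \ref{residue} says that $Z$ has at most simple poles along the hyperplanes $\lambda_i=0$, that it has no other poles, and that
\begin{equation}\label{res Z}
\Res_{\lambda_i=0}Z=(1_i*Z)\big|_{\lambda_i=0}\qquad(i=1,\dots,r).
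\end{equation}

\subsection{The polar part}

\begin{prop}\label{birkhoff}
On the diagonal $\lambda=(s,\dots,s)$, there is a factorization $Z(s)=Z^-(s)*Z^+(s)$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] $Z^+(s)$ is holomorphic at $s=0$, and $Z^+_\emptyset=1$.
\item[\textup{(ii)}] $Z^-(s)-1$ is a polynomial in $s^{-1}$ without constant term.
\item[\textup{(iii)}] $\Res_{s=0}Z^-_{\{1,\dots,r\}}(s)=(-1)^{r-1}\cm_L(\tau)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first work with all the variables $\lambda_i$. Put
$$
Z^-=1+\sum_{k\ge1}\ \sum_{(w_1,\dots,w_k)}\frac{1_{w_1}*\dots*1_{w_k}}{\lambda_{w_1}(\lambda_{w_2}-\lambda_{w_1})\cdots(\lambda_{w_k}-\lambda_{w_{k-1}})},
$$
where the inner sum is over the sequences of distinct indices. The terms with a pole along $\lambda_i=\lambda_j$ are those in which $i$ and $j$ are neighbours. Exchanging $i$ and $j$ changes the sign of the residue, so $Z^-$ has no pole there. The terms with a pole along $\lambda_i=0$ are those with $w_1=i$. Their residues show that $Z^-$ also satisfies (\ref{res Z}).

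We have $1_i*1_i=0$. So by (\ref{res Z}), the elements
$$
H=(1-\lambda_i^{-1}1_i)*Z,\qquad H^-=(1-\lambda_i^{-1}1_i)*Z^-
$$
are holomorphic at a generic point of $\{\lambda_i=0\}$. The same is then true of
$$
Z^+:=(Z^-)^{-1}*Z=(H^-)^{-1}*H .
$$
This holds for every $i$, and $Z^+$ has no other polar divisors. Hence $Z^+$ is holomorphic near $\lambda=0$, which gives (i).

To restrict $Z^-$ to the diagonal, replace $\lambda$ by $\lambda+s$ and let $\lambda\to0$. Only the factor $1/\lambda_{w_1}$ is affected by the shift. Expanding it, we get
$$
Z_S^-(s)=(-1)^{|S|-1}\sum_{m\ge0}s^{-1-m}\lim_{\lambda\to0}\sum_w\frac{(-\lambda_{w_1})^m\,1_{w_1}*\dots*1_{w_{|S|}}}{\theta_w(\lambda)},
$$
where $w$ runs through the orderings of $S$. Each limit is the volume of a family, and it vanishes for $m\ge|S|$. This gives (ii). Assertion (iii) is the term $m=0$, combined with lemma \ref{volume}.
\end{proof}

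\begin{thm}\label{cumulant}
Let $x\in G^{\reg}$ be elliptic in $M$, and let $\tau$ be a discrete series representation of $L$ in general position. Then the limit in \textup{(\ref{main formula})} exists and equals $\Theta_L(\tau,x)$.
\end{thm}

\begin{proof}
Consider the commutative algebra with generators $\varepsilon_1,\dots,\varepsilon_r,\vartheta_1,\dots,\vartheta_t$, all of square zero. For $X\in\ca_S$, restricted to the diagonal, put
$$
[X]=\sum_C\ch(X,x_C)\prod_{i\in S}\varepsilon_i\prod_{a\in C}\vartheta_a ,
$$
where $C$ runs through the subsets such that $x_C$ and $\pi_S$ belong to the same group. Lemma \ref{induction} gives $[X*Y]=[X][Y]$. By proposition \ref{birkhoff},
$$
\log[Z(s)]=\log[Z^-(s)]+\log[Z^+(s)],
$$
where the logarithms are finite sums. The last term is holomorphic. By (ii), the difference $\log[Z^-]-([Z^-]-1)$ involves only the powers $s^{-m}$ with $m\ge2$. Hence $\log[Z]$ and $[Z^-]$ have the same residue. By (iii), the coefficient of $\prod\varepsilon_i\prod\vartheta_a$ in this residue is $(-1)^{r-1}\Theta_L(\tau,x)$.

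It remains to compute $[Z]$. On the diagonal, $B_S$ is $\Psi(s,\cdot,\cdot,\one_{\co^{n_S}})$, with $n_S=\sum_{i\in S}n_i$. Write $\Gamma_{\pi_S}(s)=\Gamma^*s^{|S|}\rho_{\pi_S}(s)$. By (\ref{JPS}) and (\ref{unfold}), we have $\langle\,,\rangle_S=b_0/\Gamma^*$. The scalar factor in the definition of $Z_S$ is $\eta(s)^{|S|}\rho_{\pi_S}(s)^{1/2}$. So (\ref{FE}) gives
$$
\ch(Z_S(s),y)=\Big(\frac{\eta(s)}s\Big)^{|S|}\,\mathbf j(\pi_S,y;s)\int_{\co^{n_S}}\Big(\frac{\Delta(y,v)}{|D(y)|^{1/2}}\Big)^{-s}dv .
$$
The quotient under the integral is $|\det(v,yv,\dots)|$ divided by the square root of the absolute value of the discriminant of the characteristic polynomial of $y$. For block diagonal $y$ it is the product of the same quotients for the blocks, since the resultants between the blocks cancel. So for $y=x_C$ the integral is $\prod_{a\in C}h_a(s)$, with $h_a$ holomorphic and $h_a(0)=1$.

Let $\Sigma(s)$ be the sum over $k$ in (\ref{main formula}). We have shown that
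$$
\Res_{s=0}\Big(\eta(s)^r\prod_{a=1}^th_a(s)\cdot s^{-r}\Sigma(s)\Big)=(-1)^{r-1}\Theta_L(\tau,x)
$$
for every choice of $\eta$. The germ $\eta^r\prod h_a$ can be any holomorphic germ with value $1$ at $0$. Take it to be $1$, and then $1+s^m$ for each $m\ge1$. It follows that $s^{-r}\Sigma(s)$ has at most a simple pole, with residue $(-1)^{r-1}\Theta_L(\tau,x)$.
\end{proof}

\section{Recursions for the deformed characters}

We now prove theorems \ref{main 2} and \ref{main 3}. Write $G'=G_{n-1}$, $N'=N_{n-1}$ and $e=e_{n-1}$. For $n=1$ we have $j_\chi(\cdot,s)=\chi$.

\subsection{The split torus}

Let $\cH=L^2(N'\backslash G',\psi)$. For a function $W$ in the Harish-Chandra Schwartz space of $(N'\backslash G',\psi)$ and $\sigma\in\Temp(G')$, put
$$
W_\sigma=\sum_{W''\in\cw(\sigma)}\Big(\int_{N'\backslash G'}W\,\overline{W''}\Big)W''.
$$
The Whittaker--Plancherel theorem states that $W\mapsto(W_\sigma)_\sigma$ extends to a unitary isomorphism $\cH\cong\int^\oplus\cw(\sigma)\,d\mu(\sigma)$. See \cite{D}, and \cite[\S2.14]{BP} for this normalization.

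\begin{thm}\label{mellin}
Let $\pi\in\Temp(G)$, $0<s<1$ and $z\in F^\times$. Let $\alpha\in C_c^\infty(G')$ be supported on elements $h$ such that $\diag(h,z)$ is regular. Then
\begin{multline*}
\int_{G'}\alpha(h)\,j_\pi(\diag(h,z),s)\,dh\\
=\int_{\Temp(G')}\frac{\big|\gamma(\frac{1+s}2,\pi\times\sigma^\vee,\psi)\big|^2}{|\gamma(s,\sigma\times\sigma^\vee,\psi)|}\,\frac{\omega_\pi(z)}{\omega_\sigma(z)}\Big(\int_{G'}\alpha(h)\,j_\sigma(h,s)\,dh\Big)d\mu(\sigma),
\end{multline*}
and the integrand has compact support in $\sigma$.
\end{thm}

Since the functions $j_\sigma$ are class functions, theorem \ref{main 2} follows by iteration.

\begin{proof}
We have $j_\pi(zy,s)=\omega_\pi(z)j_\pi(y,s)$, so we may assume that $z=1$. Put $a=s/2$ and $m(\sigma)=|\gamma(\frac12+a,\pi\times\sigma^\vee,\psi)|^2$. The function $m$ is bounded, because the $\epsilon$-factor has absolute value at most $1$ and the quotient of $L$-factors is bounded. Let $\mathbf m$ be the bounded operator on $\cH$ with multiplier $m$. We will compute one trace in two ways.

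\emph{The functional equation.} Restriction to $G'$ embeds $\cw(\pi)$ isometrically in $\cH$. The image contains the smooth functions with compact support modulo $N'$ \cite{GK}. So $\cH$ is the completion of $\pi$. The same holds for the map $W\mapsto\widetilde W|_{G'}$. Let $\mathbf d$ be the self-adjoint operator on $\cH$ which multiplies $\widetilde W|_{G'}$ by $|\det|^{-a}$. Then
$$
\langle\mathbf dW,\mathbf dW'\rangle=b_s(\widetilde W,\widetilde W').
$$
The operator $\mathbf d$ commutes with the stabilizer $K_0$ of the column ${}^te_n$ in $K$.

As $\pi$ is tempered and $a<1/2$, the functions $|\det|^aW$ and $|\det|^{-a}\widetilde W$ on $G'$ are Schwartz functions. The functional equation for $G_n\times G_{n-1}$ \cite[Theorem 2.7]{JPS} gives, for $W''\in\cw(\sigma)$,
$$
\int_{N'\backslash G'}\widetilde W\,\overline{\widetilde W''}\,|\det|^{-a}
=\pm\gamma(\tfrac12+a,\pi\times\sigma^\vee,\psi)\int_{N'\backslash G'}W\,\overline{W''}\,|\det|^a .
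$$
By the Plancherel theorem, $\|\mathbf dW\|=\|\mathbf m^{1/2}(|\det|^aW)\|$. Hence there is a bounded operator $\mathbf b$ on $\cH$ such that
\begin{equation}\label{b}
\mathbf b(|\det|^aW)=\mathbf dW\quad(W\in\cw(\pi)),\qquad\mathbf b^*\mathbf b=\mathbf m .
\end{equation}

\emph{The spectral computation.} By a partition of unity, we may assume that some nonzero function $\Phi\ge0$ in $C_c^\infty(F^{n-1})$ is supported on columns which are cyclic for all $h$ in the support of $\alpha$. Put
$$
\alpha_1(h)=\alpha(h)\Big/\int\Phi(u)\Delta(h,u)^{-s}du .
$$
Let $R$ be the operator $(RW)(g)=\int\alpha_1(h)W(gh)dh$ on $\cH$. Let $Y$ be the multiplication by $Y(g)=\hat\Phi(eg)|\det g|^s$, and put $X=YR$.

Choose a compact open subgroup $K_1\subset G'$ which fixes $\hat\Phi$ and fixes $\alpha_1$ on both sides. The space $\cH^{K_1}$ has an orthonormal basis of functions supported on single double cosets $N'gK_1$. For these cosets, the simple roots are bounded on the diagonal part of $g$. The operator $Y$ is diagonal in this basis. Its eigenvalues $Y(g)$ are absolutely summable, because $s>0$ and $\hat\Phi$ has compact support. So $X$ is of trace class.

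The kernel of $R\mathbf m$ is $\int m(\sigma)\sum_{W''}(\sigma(\alpha_1)W'')(g)\overline{W''(g')}\,d\mu(\sigma)$. We integrate it against $Y(g)$ along the diagonal. The order of integration can be changed, by the Cauchy--Schwarz inequality and the summability just proved. We obtain
$$
\tr(\mathbf mX)=\int m(\sigma)\sum_{W''}\Psi\big(s,\sigma(\alpha_1)W'',W'',\hat\Phi\big)\,d\mu(\sigma).
$$
By (\ref{FE}), the sum equals $\Gamma_\sigma(s)^{-1}\int\alpha(h)j_\sigma(h,s)dh$. It vanishes unless $\sigma^{K_1}\ne0$. So $\tr(\mathbf mX)$ is the right hand side in the theorem.

\emph{The geometric computation.} Let $y(h,u)=\big(\begin{smallmatrix}h&u\\0&1\end{smallmatrix}\big)$. On these matrices consider the measure
$$
\phi=\alpha_1(h)|\det h|^{-a}\Phi(u)\,dh\,du .
$$
Let $Z_0$ be a compact open subgroup of the center on which $\omega_\pi$ is trivial. The map $(z_0,k,y)\mapsto z_0kyk^{-1}$ on $Z_0\times K_0\times\mathrm{supp}\,\phi$ is a submersion, because $1$ is not an eigenvalue of $h$. So the image of $dz_0\,dk\,\phi$ is $f(y)dy$ for some $f\in C_c^\infty(G^{\reg})$, and
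$$
\pi(f)=\int_{K_0}\pi(k)\pi(\phi)\pi(k)^{-1}dk .
$$
We have $(\pi(y(h,u))W)(g)=\psi(egu)W(gh)$ for $g\in G'$. Hence $X=|\det|^a\pi(\phi)|\det|^a$, as operators on functions on $G'$.

Let $W_0\in\cw(\pi)$ be such that $\widetilde W_0|_{G'}$ has compact support modulo $N'$. These vectors form a dense subspace, which is stable under $K_0$ and $\mathbf d$. Pairing (\ref{b}) with $W_0$ gives $|\det|^a\mathbf b^*W_0=\mathbf dW_0$. Therefore
$$
\mathbf bX\mathbf b^*W_0=\mathbf d\,\pi(\phi)\,\mathbf dW_0 .
$$
So the average of $\mathbf bX\mathbf b^*$ under conjugation by $K_0$ is the finite rank operator
$$
W_0\longmapsto\mathbf d\,\pi(f)\,\mathbf dW_0=\sum_W\langle W_0,\mathbf dW\rangle\,\mathbf d\pi(f)W .
$$
Taking traces and using (\ref{point}), we get
$$
\tr(\mathbf mX)=\tr(\mathbf bX\mathbf b^*)=\int f(y)\,j_\pi(y,s)\Delta(y,{}^te_n)^{-s}dy .
$$
The function $j_\pi(y,s)\Delta(y,{}^te_n)^{-s}$ is invariant under $Z_0$ and under conjugation by $K_0$, so we can integrate it against $\phi$ instead. The matrix $y(h,u)$ is conjugate to $\diag(h,1)$, and $\Delta(y(h,u),{}^te_n)=\Delta(h,u)|\det h|^{-1/2}$. The integral is therefore the left hand side in the theorem.
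\end{proof}

\subsection{The principal series}

\begin{lem}\label{tate}
Let $h\in G_k$ be regular, with characteristic polynomial $p$. For $0<s<1$, we have
$$
\int\hat\Phi(\xi)\Delta(\xi,h)^{-s}d\xi=c(p,s)\int\Phi(v)\Delta(h,v)^{s-1}dv .
$$
\end{lem}

\begin{proof}
Both sides transform in the same way under conjugation of $h$. So we may assume that $\det(\xi_0;\xi_0h;\dots)=1$ for some row $\xi_0$. Let $E=F[h]$, and choose the column $v_0$ such that $\xi_0av_0=\tr_{E/F}(a)$ for all $a\in E$. Then $\det(v_0,hv_0,\dots)=\disc p$.

Identify the rows and the columns with $E$ by means of $\xi_0$ and $v_0$. The measures $d\xi$ and $dv$ become $|\disc p|^{-1/2}$ and $|\disc p|^{1/2}$ times the self-dual measure for $\psi\circ\tr_{E/F}$. The assertion is now Tate's functional equation for the trivial character, applied to each factor of $E$.
\end{proof}

\begin{thm}\label{euler}
There is $s_n>0$ such that, for $0<s<s_n$, all unitary $\chi_1,\dots,\chi_n$ and all $x\in G^{\reg}$, the integral \textup{(\ref{euler formula})} converges absolutely and equals $j_\pi(x,s)$.
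\end{thm}

\begin{proof}
Denote the integral by $\mathcal E_\chi(x)$. The integral of the absolute value is $\mathcal E_1(x)$.

\emph{Local constancy.} Take small disjoint discs of equal radius in $\overline F^\times$ around the eigenvalues of $x$. Let $x'\in F[x]$ be close to $x$. Translate each disc by the displacement of its eigenvalue, and fix the other points of $\overline F$. This defines a Galois equivariant isometry of $\overline F$ which fixes $0$. It acts on the separable monic polynomials through their roots. The action preserves the factors $\varrho$ and $c$, the measures $dp_k$, and the values of the characters. Hence $\mathcal E_1(x')=\mathcal E_1(x)$, and $\mathcal E_\chi(x')=\mathcal E_\chi(x)$ if the former is finite.

It is therefore enough to prove, by induction on $n$, that
\begin{equation}\label{H}
\sum_Wb_s(\pi(f)W,W)=\int_Gf(y)\,\mathcal E_\chi(y)\,\Delta(e_n,y)^{-s}dy
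\end{equation}
for \emph{all} $f\in C_c^\infty(G)$, with absolute convergence. Indeed, by (\ref{unfold}) this gives (\ref{def j}) for all $f\in C_c^\infty(G)$, with $\mathcal E_\chi$ in the place of $j_\pi$. The case $n=1$ is clear.

Let $\sigma$ be induced from $\chi'=(\chi_1,\dots,\chi_{n-1})$. Write $p_h$ for the characteristic polynomial of $h$. The induction hypothesis and lemma \ref{tate} give, for all $\alpha\in C_c^\infty(G')$,
\begin{equation}\label{H'}
\sum_{W}\Psi(1-s,\sigma(\alpha)W,W,\hat\Phi)=\iint\alpha(h)\Phi(v)\,\mathcal E_{\chi'}(h)\,c(p_h,s)\,\Delta(h,v)^{s-1}dv\,dh .
\end{equation}
This converges absolutely, as one sees by taking $\chi'=1$, $\alpha\ge0$ and $\Phi$ the characteristic function of a lattice.

\emph{The form $b_s$ on the big cell.} Realize $\pi$ as $I_{\bar Q}(\cw(\sigma)\otimes\chi_n)$, with $Q$ of type $(n-1,1)$. Put $\mathbf n(u)=\big(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\big)$, and write $\varphi(u)$ for $\varphi(\mathbf n(u))$. We transport $b_s$ to this model by the Jacquet integral. If $\varphi$ has compact support in $u$, then
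$$
\Jac(\varphi)(g)=|\det g|^{1/2}\int\varphi(u)(g)\,\psi(-egu)\,du\qquad(g\in G').
$$
So for two such functions,
\begin{equation}\label{bs}
b_s(\varphi,\varphi')=\int_{N'\backslash G'}|\det g|^{1-s}\iint\varphi(u)(g)\,\overline{\varphi'(u+v)(g)}\,\psi(egv)\,du\,dv\,dg .
\end{equation}
By (\ref{unfold}), this gives $b_0(\varphi,\varphi)=\int\|\varphi(u)\|^2du$. By irreducibility, the last equality holds for all $\varphi$.

For any $\varphi$, let $\varphi_R$ be its truncation to the ball $\|u\|\le R$. We claim that $\varphi_R\to\varphi$ for the norm $b_s$, if $s$ is small in terms of $n$. Let $\varphi^R$ be the part of $\varphi$ on the sphere $\|u\|=R$. Then $b_0(\varphi^R,\varphi^R)=O(R^{-1})$. For large $R$, the function $\varphi^R$ is a sum of $O(R^{n-1})$ functions $\one_{u+\Lambda}\otimes\varphi(u)$, with $\Lambda$ a fixed lattice. By the Iwasawa decomposition, $\varphi(u)$ is a bounded multiple of $\sigma(h)W$, where $W$ lies in a finite set and the entries of $h^{\pm1}$ are $O(R)$. So (\ref{bs}) gives $b_{1/2}(\varphi^R,\varphi^R)=O(R^{c_n})$, with $c_n$ depending only on $n$. By H\"older's inequality $b_s\le b_0^{1-2s}b_{1/2}^{2s}$, we get $b_s(\varphi^R,\varphi^R)=O(R^{-1/2})$ for small $s$. This proves the claim.

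\emph{The trace.} By the claim, the left hand side of (\ref{H}) is the limit of $\sum_\varphi b_s((\pi(f)\varphi)_R,\varphi_R)$. For almost all $(y,u)$, we can write
$$
\mathbf n(u)\,y\,\mathbf n(-u)=\begin{pmatrix}h&0\\ *&z\end{pmatrix}\mathbf n(v),\qquad z=\frac{\det y}{\det h}.
$$
Then
$$
(\pi(f)\varphi)(u)=\int f(y)\,|\det h|^{-1/2}|z|^{(n-1)/2}\chi_n(z)\,\sigma(h)\varphi(u+v)\,dy .
$$
Thus the kernel of $\pi(f)$ at $(u,u+v)$ is $\sigma(\alpha_{u,v})$, where $\alpha_{u,v}\in C_c^\infty(G')$ is locally constant in $(u,v)$. By (\ref{bs}) and (\ref{H'}), the truncated trace is
\begin{equation}\label{trace}
\int_Gf(y)\int|\det h|^{-1/2}|z|^{(n-1)/2}\chi_n(z)\,\mathcal E_{\chi'}(h)\,c(p_h,s)\,\Delta(h,v)^{s-1}du\,dy ,
\end{equation}
restricted to $\|u\|,\|u+v\|\le R$. For $\chi=1$ and $f\ge0$ the integrand is positive, and the truncated integrals are bounded. So (\ref{trace}) converges absolutely without the restriction. By dominated convergence, it equals the left hand side of (\ref{H}) for all $\chi$ and $f$.

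\emph{The change of variables.} Let $y'$ be the upper left block of $y$, and let $\xi$ be its lower left block. Then $h=y'+u\xi$. The map $u\mapsto p_h$ is affine, and the absolute value of its Jacobian is
$$
\jmath=|\det(\xi;\xi y';\dots)|=|\det(\xi;\xi h;\dots)|=\Delta(e_n,y)\,|\det y|^{(n-1)/2}.
$$
The matrix $\mathbf n(u)y\mathbf n(-u)$ has off-diagonal blocks $hv$ and $\xi$. Diagonalizing $h$ over $\overline F$, we find that
$$
|\mathrm{res}(p_y,p_h)|=\jmath\cdot|\det(hv,h^2v,\dots)|=\jmath\cdot|\det h|^{n/2}\Delta(h,v).
$$
Hence $\Delta(h,v)=\varrho(p_y,p_h)/\Delta(e_n,y)$. The inner integral in (\ref{trace}) becomes
$$
\Delta(e_n,y)^{-s}\int\chi_n\Big(\frac{\det y}{\det h}\Big)\varrho(p_y,p_h)^{s-1}c(p_h,s)\,\mathcal E_{\chi'}(h)\,\frac{dp_h}{|\det h|^{n/2}}
=\Delta(e_n,y)^{-s}\mathcal E_\chi(y).
$$
This proves (\ref{H}).
\end{proof}

\begin{rem}
The formulas can be compared with known values for $\gl_2$. Let $x$ be elliptic. Theorems \ref{cumulant} and \ref{euler} give
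$$
\Theta_A(\chi,x)=-\frac{\log q}{1-q^{-1}}\,|D(x)|^{1/2}|\det x|^{1/2}\int_F\chi_1(y)\,\chi_2\Big(\frac{\det x}y\Big)\frac{dy}{|p_x(y)|}.
$$
Take $f=\one_K$, and suppose that $x\in K$ has irreducible reduction. Only the unramified $\chi$ contribute to (\ref{fourier}). They have total mass $(\log q)^{-2}$, and the integration over them restricts $y$ to $\co^\times$. The result is $\mathrm{vol}(K)/(2\log q)$. This is indeed the orbital integral, since the maximal compact subgroup of $G_x$ has volume $2\log q$.

Next let $\pi$ be supercuspidal, and let $h\in1+\varpi\co$ with $h\neq1$, where $\varpi$ is a uniformizer. Letting $s\to0$ in theorem \ref{mellin}, we find that the character of $\pi$ at $\diag(h,1)$ is the distribution $-\sum_\chi\mathfrak f(\pi\otimes\chi^{-1})\chi(h)$. Here $\chi$ runs through the characters of $\co^\times$, and $\mathfrak f$ is the exponent of the conductor. In depth zero we have $\mathfrak f(\pi\otimes\chi^{-1})=2\max(1,\mathfrak f(\chi))$, and the sum has the classical value $2(|h-1|^{-1}-1)$.
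\end{rem}

\begin{rem}
Theorem \ref{cumulant} holds for all pairs $(M,L)$, but we have evaluated $j_\pi(x,s)$ in closed form only when $x$ is split or $\pi$ is a principal series. In the other cases it is the finite sum of Rankin--Selberg integrals of proposition \ref{exist j}. Theorem \ref{mellin} removes the eigenvalues of $x$ which lie in $F$, and we have no further reduction. The method also relies on the action of $\gl_n$ on $F^n$, and it leaves the problem open for the other reductive groups.
\end{rem}

\end{document}
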